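\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\rP}{\mathrm P}
\newcommand{\rE}{\mathrm E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bN}{\mathbf N}
\newcommand{\dM}{\mathbb M}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\dd}{\,\mathrm d}

\title{Critical random trees in random environment\\ conditioned on their exact size}
\author{Claude}
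\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Bienaym\'e-Galton-Watson trees whose offspring law depends on the generation and always has mean one. For i.i.d.\ laws with integrable variance, Conchon-Kerjan, Kious and Mailler proved that, in almost every environment, the tree conditioned to have at least $n$ vertices converges to the Brownian continuum random tree. They conjectured that the same holds with exactly $n$ vertices. We prove this conjecture without any further assumption, for all stationary ergodic environments, together with a local limit theorem for the total progeny. We also treat heavy tails: for every $\alpha\in(1,2]$, one law of large numbers on the environment characterises convergence to the $\alpha$-stable tree. For deterministic environments, we give necessary and sufficient conditions for the convergence of the tree conditioned to have at least $n$ vertices, jointly with its size.
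\end{abstract}

\section{Introduction}

This paper is about large Bienaym\'e-Galton-Watson trees in which the vertices of generation $k$ reproduce according to a law $\mu_k$ of mean one. Conchon-Kerjan, Kious and Mailler~\cite{CKM} considered i.i.d.\ laws $\mu_k$ whose variance has finite expectation. They showed that, for almost every environment, the tree conditioned to have \emph{at least} $n$ vertices rescales to Aldous' continuum random tree (CRT). Their Section~2.5 conjectures that the conditioning can be strengthened to \emph{exactly} $n$ vertices. It also asks for necessary and sufficient conditions on a deterministic environment, and for a treatment of heavy tails. We prove the conjecture and answer these two questions, see Theorems~\ref{th:main}, \ref{th:stable} and~\ref{th:NS}.

In a constant environment, the event that the tree has $n$ vertices is a first-passage event for a random walk, and the cycle lemma computes its probability. Nothing of this kind is available when the law changes with the generation. We use instead the subtrees that branch off the bottom of a long ancestral line. They are invisible in the limit, but their total size is a sum of independent variables, and its fluctuations are enough to smooth out the conditioning.

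\subsection{Definition of the model and notation}\label{sec:def}

An \emph{environment} is a sequence $\bmu=(\mu_k)_{k\ge0}$ of probability measures on $\{0,1,\dots\}$. All our environments are \emph{strictly critical}, meaning that each $\mu_k$ has mean $1$. We write $f_k$ for the generating function of $\mu_k$ and $\sigma_k^2\in[0,\infty]$ for its variance, and we set
\[
\chi_k(u)=\frac{f_k(1-u)-1+u}{u},\qquad 0<u\le 1 .
\]
Under $\rP_k$, the tree $\cT$ has its root in generation $k$, and each vertex of generation $l\ge k$ independently has a number of children with law $\mu_l$. We put $\rP=\rP_0$. Let $Z_l$ be the size of generation $l$, let $|\cT|$ be the number of vertices, and let $h(\cT)$ be the largest distance to the root.

A \emph{random environment} is a stationary ergodic sequence $\bmu$, with law $\bP$, which is a.s.\ strictly critical and satisfies $\bP(\mu_0=\delta_1)<1$. The measures $\rP_k$ are then the quenched laws. The greatest common divisor $d$ of the differences between possible values of $|\cT|$ is a.s.\ a constant (Lemma~\ref{lem:span}). For i.i.d.\ environments,
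\begin{equation}\label{eq:diid}
d=\gcd\{j\ge1:\ \bP(\mu_0\ne\delta_1,\ \mu_0(\{j\})>0)>0\}.
\end{equation}
An integer is \emph{admissible} if it is congruent modulo $d$ to the possible values of $|\cT|$ under $\rP$. This residue class may depend on $\bmu$.

Let $\dM$ be the Polish space of rooted compact metric spaces with a finite measure, with the Gromov-Hausdorff-Prokhorov (GHP) distance~\cite{ADH}. Height and total mass are Lipschitz functions on $\dM$, denoted by $h$ and $m$.

Fix $\alpha\in(1,2]$ and a function $n\mapsto a_n$ that is regularly varying with index $1-1/\alpha$, and put $b_n=n/a_n$. Unless it stands for the exact size of a tree, $n$ is a large real number. Replacing $a$ by an equivalent function, we assume that $a$ and $b$ are continuous and increasing. We denote by $\cT^{(n)}\in\dM$ the tree $\cT$ with its graph distance divided by $a_n$ and with mass $1/n$ on each vertex.

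Finally, $\bN$ is the excursion measure of the L\'evy tree with branching mechanism $\lambda^\alpha$. The $\alpha$-stable tree $\cS_\alpha$ is this tree conditioned to have unit mass, and $c_\alpha=1/(\alpha\Gamma(1-1/\alpha))$. If $\mathbf e$ is the normalised Brownian excursion, then $\cS_2$ is coded by $\sqrt2\,\mathbf e$ and Aldous' CRT is coded by $2\mathbf e$.

\subsection{Statement of the main results}

\begin{theorem}\label{th:main}
Let $\bmu$ be a random environment with $\sigma^2:=\bE[\sigma_0^2]<\infty$. For $\bP$-almost every $\bmu$, as $n\to\infty$ along admissible integers,
\[
\rP(|\cT|=n)\sim\frac{d}{\sigma\sqrt{2\pi}}\,n^{-3/2}.
\]
Moreover, under $\rP(\,\cdot\mid|\cT|=n)$, the tree $\cT$, with its graph distance multiplied by $\sigma/\sqrt n$ and its uniform probability measure, converges in distribution to Aldous' CRT for the GHP topology.

Conversely, if both conclusions hold a.s.\ for some constant $\sigma\in(0,\infty)$, then $\bE[\sigma_0^2]=\sigma^2$.
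\end{theorem}

Averaging over the size recovers \cite[Theorem~1.1]{CKM}. (The factor $\sigma$ is misplaced in the display of that theorem; our normalisation agrees with the limit $\frac2\sigma|B|$ obtained there for the height process.) Theorem~\ref{th:main} is a special case of the following equivalence.

\begin{theorem}\label{th:stable}
Let $\bmu$ be a random environment and $\alpha\in(1,2]$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\bP$-a.s., $\sum_{k<ta_n}\chi_k(1/b_n)\to t$ for every $t>0$.
\item $\bP$-a.s., the law of $\cT^{(n)}$ under $\rP(\,\cdot\mid|\cT|\ge n)$ converges to $\bN(\,\cdot\mid m\ge1)$.
\item $\bP$-a.s., along admissible integers, $\rP(|\cT|=n)\sim d\,c_\alpha/(nb_n)$, and $\cT^{(n)}$ under $\rP(\,\cdot\mid|\cT|=n)$ converges in distribution to $\cS_\alpha$.
\end{enumerate}
\end{theorem}

For i.i.d.\ environments, (i) follows from a moment condition.

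\begin{corollary}\label{cor:iid}
Let $\bmu$ be an i.i.d.\ random environment. Assume that $\bar\chi=\bE[\chi_0]$ is regularly varying at $0$ with index $\alpha-1$, and that
\begin{equation}\label{eq:moment}
\int_0^1\frac{\bE[\chi_0(u)^2]}{\bar\chi(u)}\,\frac{\mathrm du}{u}<\infty .
\end{equation}
Then (i)--(iii) hold, with the scaling defined by $a_n\bar\chi(1/b_n)=1$.
\end{corollary}

The first assumption says that the averaged law $\bE[\mu_0]$ is attracted to an $\alpha$-stable law. The second is automatic in a constant environment, so the corollary contains the GHP form of Duquesne's theorem~\cite{Duq}. It cannot be dropped, see Remark~\ref{rem:examples}. The corollary also allows the tail index to change with the generation, a situation that Bansaye and Simatos asked about~\cite[Section~2.5.1]{BS}. For instance, let $f_k(s)=s+(1-s)^{\alpha_k}/\alpha_k$, where the $\alpha_k\in(1,2]$ are i.i.d.\ with essential infimum $\alpha>1$. Then the limit is $\cS_\alpha$, even if no generation has index $\alpha$.

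\section{Sketch of proof and discussion}

The results above are derived from two theorems on deterministic environments. We state these first, and then describe their proofs and the related literature.

\subsection{Auxiliary results and conditions for varying environments}

For $k\le l$, let $q_{k,l}=\rP_k(Z_l>0)$. Consider the following conditions.
\begin{enumerate}[label=(\Alph*)]
\item \textbf{Averaging along generations.} For all $0<s<t$,
\[
\sum_{sa_n\le k<ta_n}\chi_k(1/b_n)\longrightarrow t-s .
\]
We write (A$_0$) when this also holds for $s=0$.
\item \textbf{No long thin branches.} For all $0<s<t$, we have $\limsup_n b_n\,q_{\fl{sa_n},\fl{ta_n}}<\infty$.
\item \textbf{Regularity at the root.} The sequence $(q_{0,l})_l$ is regularly varying with index $-1/(\alpha-1)$.
\end{enumerate}

\begin{theorem}\label{th:NS}
Let $\bmu$ be a strictly critical environment. Conditions (A), (B) and (C) hold if and only if $\cT$ is a.s.\ finite and the law of $\cT^{(n)}$ under $\rP(\,\cdot\mid|\cT|\ge n)$ converges to $\bN(\,\cdot\mid m\ge1)$. Moreover, (A$_0$) and (B) imply (C).
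\end{theorem}

With $\alpha=2$, Conditions (I)--(III) of~\cite{CKM} imply (A$_0$) and (B), see Remark~\ref{rem:CKM}. Their Conditions (IV) and (V) are therefore not needed for GHP convergence.

The exact conditioning requires some arithmetic information. Put
\begin{equation}\label{eq:phi}
g_k(\theta)=\rE_k\big[e^{i\theta|\cT|}\big],\qquad
\phi_{k,l}(\theta)=\prod_{k\le j<l}e^{i\theta}f_j'\big(g_{j+1}(\theta)\big).
\end{equation}
\begin{enumerate}[label=(\Alph*),start=4]
\item \textbf{Smoothing along the spine.} There is $d\ge1$ such that, under each $\rP_k$, the size $|\cT|$ lies in a single coset $\cL_k$ of $d\mathbb Z$. Moreover, for all $0<s<t$,
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\ n\int_{K/n}^{\pi/d}\big|\phi_{\fl{sa_n},\fl{ta_n}}(\theta)\big|\dd\theta=0 .
\]
\end{enumerate}

\begin{theorem}\label{th:exact}
Let $\bmu$ be a strictly critical environment satisfying (A$_0$), (B) and (D). As $n\to\infty$ in $\cL_0$, we have $\rP(|\cT|=n)\sim d\,c_\alpha/(nb_n)$, and $\cT^{(n)}$ under $\rP(\,\cdot\mid|\cT|=n)$ converges in distribution to $\cS_\alpha$.
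\end{theorem}

\subsection{Backbone of the proof}

\noindent\textbf{1.\ From generating functions to trees.}
Under (A) and (B), the joint Laplace transform of population and volume converges to the solution of $V'=\lambda-V^\alpha$. We cut the tree at the multiples of $\eps a_n$ and keep the vertices that survive one more slice. The law of this finite skeleton, together with the masses it carries, is a function of those transforms. This gives GHP convergence without any exploration process. Conversely, the limit tree determines the asymptotics of the $q_{k,l}$, and these determine the sums in~(A).

\medskip\noindent\textbf{2.\ The exact size.}
A large tree is close to the subtree $\cT'$ of one vertex of generation $\delta a_n$. After size-biasing, the number $S$ of remaining vertices is independent of $\cT'$ and obeys a local limit theorem. The constraint $S+|\cT'|=n$ then becomes a continuous weight on the law of $\cT'$, to which Step~1 applies. The errors must be small compared with $1/(nb_n)$. We obtain this by letting $S$ and $|\cT'|$ smooth each other in turn.

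\medskip\noindent\textbf{3.\ Ergodic environments.}
Conditions (B) and (D) involve all the scales between $1$ and $n$, while (A) only concerns the largest one. In an ergodic environment, however, a positive density of generations see a well-behaved environment above them at all large scales at once. This makes (B) and (D) consequences of (A).

\subsection{Discussion of the existing literature}

For constant environments, the exact conditioning is due to Aldous~\cite{Ald} for finite variance and to Duquesne~\cite{Duq} in the stable case; see also~\cite{Kor}. Condition (B) is the analogue of the extinction condition in~\cite[Theorem~2.3.1]{DLG02}.

In varying environment, the closest work is~\cite{CKM}. Its proof goes through the height process of a forest, which we do not study, and we use none of its results. Blanc-Renaudie and Kammerer~\cite{BK} obtain limits of trees with prescribed degrees and heights. They deduce sufficient conditions for the convergence of trees in varying environment stopped at a given height, with large degrees allowed; the size is not conditioned on there. The genealogy of one generation is described in~\cite{BFS,HPP}. Xia and Zhang~\cite{XZ} prove a local limit theorem for the size of one generation, under uniform assumptions on the environment. Archer and Lions~\cite{AL} prove a quenched limit under exact conditioning for a different model, critical percolation on a supercritical tree, by comparison with the annealed law.

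Several of our tools are known. Backward equations for Laplace exponents in varying environment are developed in~\cite{BS}. Approximating a tree by a Galton-Watson skeleton is an idea found in~\cite{DLG05,Wei,DW}. The spine decomposition is that of~\cite{LPP}, see~\cite[Chapter~1]{KV} for varying environments. Lemma~\ref{lem:LLT} ends with the usual Fourier proof of Gnedenko's local limit theorem.

\subsection{Open questions}

We always assume that the means equal one, and nearly critical environments are not covered. For the exact conditioning in a deterministic environment, our conditions are only shown to be sufficient. The necessity in Theorem~\ref{th:NS} concerns the tree jointly with its size. We do not know whether it persists if each tree is rescaled according to its own size, as in~\cite{CKM}, and the size is then forgotten.

\subsection{Plan}

Section~\ref{sec:basic} contains the estimates on generating functions. Theorem~\ref{th:NS} is proved in Section~\ref{sec:NS} and Theorem~\ref{th:exact} in Section~\ref{sec:exact}. Random environments are treated in Section~\ref{sec:ergodic}.

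\section{Basic properties}\label{sec:basic}

In Sections~\ref{sec:basic}--\ref{sec:exact}, $\bmu$ is a fixed strictly critical environment. The positive constants $c,C$ may change from line to line and do not depend on $n$. We use Potter's bounds for regularly varying functions~\cite[Theorem~1.5.6]{BGT}. We let $\nu$ be the inverse function of $a$, so that $a_{\nu(j)}=j$ and $b_{\nu(j)}=\nu(j)/j$.

\subsection{The stable tree}

For $x,\lambda\ge0$, let $V_t(x,\lambda)$ be the solution of
\[
\partial_tV=\lambda-V^\alpha,\qquad V_0=x .
\]
For $t>0$, let $V_t(\infty,\lambda)$ be its increasing limit as $x\to\infty$, and put
\[
v(t)=V_t(\infty,0)=((\alpha-1)t)^{-1/(\alpha-1)}.
\]
We have $V_t(\infty,\lambda)\le v(t)+\lambda t$. Also, $V_t(x,\lambda)\to\lambda^{1/\alpha}$ as $t\to\infty$, for every $x\in[0,\infty]$.

We use the following standard facts; see \cite[Chapter~1]{DLG02}, \cite[Section~4]{DLG05}, \cite{Duq} and \cite[Chapter~II]{LG}.
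\begin{enumerate}[label=(S\arabic*)]
\item We have $\bN(h>t)=v(t)$ and $\bN=\int_0^\infty c_\alpha x^{-1-1/\alpha}\,\mathbb P(x\odot\cS_\alpha\in\cdot)\dd x$. Here $x\odot$ multiplies masses by $x$ and distances by $x^{1-1/\alpha}$.
\item The image of the mass measure under the distance to the root has a density $(L_t)_{t>0}$. For each fixed $t>0$, $\bN$-a.e., $L$ is continuous at $t$ and $\{L_t>0\}=\{h>t\}$. Moreover,
\[
\bN\Big[1-\exp\Big(-xL_t-\lambda\int_0^tL_r\dd r\Big)\Big]=V_t(x,\lambda).
\]
\item Under $\bN(\,\cdot\mid h>t)$, given the tree below height $t$, the subtrees above height $t$ form a Poisson process with intensity $L_t\bN$.
\end{enumerate}

\subsection{Population and volume between two generations}

Since $\mu_k$ has mean one,
\begin{equation}\label{eq:chi}
\chi_k(u)=\sum_{j\ge0}\mu_k((j,\infty))\big(1-(1-u)^j\big).
\end{equation}
Hence $\chi_k$ is non-decreasing and concave, $\chi_k(0)=0$, and $\chi_k(1)=\mu_k(\{0\})$. The ratio $\chi_k(u)/u$ increases to $\sigma_k^2/2$ as $u\downarrow0$. By concavity,
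\begin{equation}\label{eq:fprime}
\chi_k(u)\le 1-f_k'(1-u)=\chi_k(u)+u\chi_k'(u)\le2\chi_k(u).
\end{equation}
If $b_{n'}=b_n/x$, then $a_{n'}\sim x^{1-\alpha}a_n$. So (A) implies, for every $x\ge0$,
\begin{equation}\label{eq:Ax}
\sum_{sa_n\le k<ta_n}\chi_k(x/b_n)\longrightarrow(t-s)x^{\alpha-1}.
\end{equation}
By monotonicity, this convergence is locally uniform in $s,t>0$, and in $s,t\ge0$ under (A$_0$).

Put $M_{k,l}=Z_k+\dots+Z_{l-1}$ and, for $u\in[0,1]$ and $\beta\ge0$,
\[
U_{k,l}(u,\beta)=1-\rE_k\big[e^{-\beta M_{k,l}}(1-u)^{Z_l}\big],\qquad F_{k,l}(u)=U_{k,l}(u,0).
\]
These functions are non-decreasing and concave in $u$. The branching property gives
\[
U_{k,l}(u,\beta)=U_{k,j}\big(U_{j,l}(u,\beta),\beta\big)\quad(k\le j\le l),\qquad F_{k,k+1}(u)=u(1-\chi_k(u)).
\]
In particular, $q_{k,l}=F_{k,l}(1)$ is positive, non-decreasing in $k$ and non-increasing in $l$. Thus (B) implies that $\cT$ is a.s.\ finite under each $\rP_k$. Since $1/F_{k,k+1}(u)-1/u\ge\chi_k(u)/u\ge\chi_k(1)$, we also have
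\begin{equation}\label{eq:qbound}
1/q_{k,l}\ge\sum_{k\le j<l}\mu_j(\{0\}).
\end{equation}

\begin{remark}\label{rem:CKM}
Conditions (I)--(III) of~\cite{CKM} are: the variances have a Ces\`aro limit $\sigma^2\in(0,\infty)$; the averages of $\mu_k(\{0\})$ over macroscopic windows are bounded below; a Lindeberg condition holds. Take $a_n=\sqrt{2n}/\sigma$. The second condition gives (B), by~\eqref{eq:qbound}. The other two give (A$_0$), because \eqref{eq:chi} yields, for $0<\eps<1$,
\[
(1-\eps)\Big(\sigma_k^2-\sum_{j>\eps/u}j^2\mu_k(\{j\})\Big)\le\frac{2\chi_k(u)}u\le\sigma_k^2 .
\]
\end{remark}

\begin{lemma}\label{lem:flow}
Assume (A) and (B). Let $k_n/a_n\to s$ and $l_n/a_n\to t$ with $0<s<t$. Let $\lambda\ge0$, and let $u_n\in[0,1]$ satisfy $b_nu_n\to x\in[0,\infty]$. Then
\[
b_nU_{k_n,l_n}(u_n,\lambda/n)\longrightarrow V_{t-s}(x,\lambda).
\]
In particular, $b_nq_{k_n,l_n}\to v(t-s)$. Under (A$_0$) and (B), the same holds for $s=0$, and so (C) is satisfied.
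\end{lemma}

\begin{proof}
Suppose first that $x<\infty$, and put $y_k=b_nU_{k,l_n}(u_n,\lambda/n)$ for $k_n\le k\le l_n$. Then
\[
y_k-y_{k+1}=b_n(1-e^{-\lambda/n})\big(1-F_{k,k+1}(y_{k+1}/b_n)\big)-y_{k+1}\chi_k(y_{k+1}/b_n).
\]
The first term on the right is at most $\lambda/a_n$, so the $y_k$ are bounded by a constant $K$. That term therefore equals $(\lambda+o(1))/a_n$, uniformly in $k$. By~\eqref{eq:Ax}, the sum of the second term over any $\eta a_n$ consecutive generations is at most $K^\alpha\eta+o(1)$. Hence every subsequence has a further subsequence along which $r\mapsto y_{(l_n-\fl{ra_n})\vee k_n}$ converges uniformly on $[0,t-s]$ to a Lipschitz function $y$.

Suppose that $y$ takes values in $[y_-,y_+]$ on an interval of length $\eta$. By \eqref{eq:Ax} and the monotonicity of $\chi_k$, the corresponding sum of the second term lies asymptotically between $\eta y_-^\alpha$ and $\eta y_+^\alpha$. It follows that $y(r)=x+\int_0^r(\lambda-y^\alpha)$, that is, $y(r)=V_r(x,\lambda)$.

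For $x=\infty$, the lower bound follows by monotonicity. For the upper bound, take $k'=\fl{(t-\eta)a_n}$ with $0<\eta<t-s$. By (B),
\[
b_nU_{k',l_n}(1,\lambda/n)\le b_nq_{k',l_n}+\lambda(l_n-k')/a_n
\]
is bounded. Applying the first case between $k_n$ and $k'$ bounds the limsup by $V_{t-s-\eta}(\infty,\lambda)$. We conclude by letting $\eta\to0$.
\end{proof}

Without (A$_0$), the first $o(a_n)$ generations may change the normalisation. The next lemma shows that under (C) they have no other effect. It is only needed for Theorem~\ref{th:NS}.

\begin{lemma}\label{lem:root}
Assume (A), (B) and (C), and put $\gamma_n=q_{0,\fl{a_n}}/v(1)$. If $l_n/a_n\to t>0$, $\lambda\ge0$ and $b_nu_n\to x\in[0,\infty]$, then
\[
\gamma_n^{-1}U_{0,l_n}(u_n,\lambda/n)\longrightarrow V_t(x,\lambda).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: the case $\lambda=0$.} By (C), $q_{0,l_n}\sim\gamma_nv(t)$. For $r>t$, the choice $u_n=q_{l_n,\fl{ra_n}}$ satisfies $b_nu_n\to v(r-t)$, and
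\[
F_{0,l_n}(u_n)=q_{0,\fl{ra_n}}\sim\gamma_nv(r)=\gamma_nV_t(v(r-t),0).
\]
As $v(r-t)$ ranges over $(0,\infty)$, the claim follows by monotonicity.

\textbf{Step 2: reduction.} Let $k=\fl{\eta a_n}$. For every $u$,
\[
0\le U_{0,k}(u,\lambda/n)-F_{0,k}(u)\le(1+\lambda)\,\rE[1\wedge(M_{0,k}/n)].
\]
Take $u=U_{k,l_n}(u_n,\lambda/n)$. By Step~1 and Lemma~\ref{lem:flow}, $\gamma_n^{-1}F_{0,k}(u)\to V_\eta(V_{t-\eta}(x,\lambda),0)$, and this tends to $V_t(x,\lambda)$ as $\eta\to0$. It thus suffices to prove that
\begin{equation}\label{eq:rootmass}
\lim_{\eta\to0}\limsup_{n\to\infty}\gamma_n^{-1}\,\rE[1\wedge(M_{0,\fl{\eta a_n}}/n)]=0 .
\end{equation}

\textbf{Step 3: proof of \eqref{eq:rootmass}.} Below, $j$ and $J$ are powers of two. Since $\rE[M_{j,2j}\mid Z_j]=jZ_j$, Jensen's inequality and the bound $1\wedge y\le2(1-e^{-y})$ give
\begin{equation}\label{eq:dyadic}
\rE[1\wedge(M_{0,k}/n)]\le\frac1n+\sum_{j\le k}\rE[1\wedge(jZ_j/n)]\le\frac1n+2\sum_{j\le k}F_{0,j}(j/n).
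\end{equation}
Let $\eps^{\alpha-1}=1/5$. By~\eqref{eq:Ax}, there is $j_0$ such that $\sum_{j\le i<2j}\chi_i(\eps j/\nu(j))\le1/4$ for $j\ge j_0$. Hence $F_{j,2j}(u)\ge u/\sqrt2$ whenever $u\le\eps j/\nu(j)$. The ratio $j/\nu(j)$ decreases, and $q_{J,2J}\ge cJ/\nu(J)$ by Lemma~\ref{lem:flow}. Iterating, we get
\[
q_{j,2J}=F_{j,J}(q_{J,2J})\ge c\sqrt{jJ}/\nu(J),\qquad j_0\le j\le J .
\]
Given $j_0\le j\le\eta a_n$, put $\rho=a_n/j$ and $n'=n\rho^{1/4}$, and let $J$ be the largest power of two not exceeding $a_{n'}$. Then $J\ge a_n/2$ and $\nu(J)\le n'$. So $q_{j,2J}\ge c\rho^{1/4}j/n\ge j/n$ when $\eta$ is small. As $\gamma$ is regularly varying with index $-1/\alpha$, Potter's bounds give
\[
F_{0,j}(j/n)\le q_{0,2J}\le v(1)\gamma_{n'}\le C\gamma_n(j/a_n)^{1/(8\alpha)}.
\]
These terms contribute at most $C\eta^{1/(8\alpha)}\gamma_n$ to~\eqref{eq:dyadic}. The remaining terms contribute $O(1/n)=o(\gamma_n)$.
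\end{proof}

\section{Proof of Theorem~\ref{th:NS}}\label{sec:NS}

The last sentence of the theorem is part of Lemma~\ref{lem:flow}.

\subsection{The conditions are sufficient}

Sufficiency follows from case (b) of the next proposition, applied to $\{m\ge1\}$.

\begin{proposition}\label{prop:conv}
Assume (A) and (B), and consider either of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $k_n/a_n\to s>0$ and $\kappa_n=b_n$;
\item Condition (C) holds, $k_n=0$ and $\kappa_n=1/\gamma_n$.
\end{enumerate}
For every $r>0$, the restrictions of the measure $\kappa_n\rP_{k_n}(\cT^{(n)}\in\cdot)$ to $\{h>r\}$ and to $\{m\ge r\}$ converge weakly to the corresponding restrictions of $\bN$.
\end{proposition}

\begin{proof}
Fix $\eps>0$ and put $\ell=\fl{\eps a_n}$. We call generation $k_n+j\ell$ the \emph{level} $j$.

\textbf{Step 1: the skeleton.} On $\{h(\cT)\ge\ell\}$, the \emph{skeleton} consists of the vertices of each level that have a descendant at the next level. Ancestry makes it a tree. Send every vertex of $\cT$ to its highest ancestor in the skeleton, possibly itself. For a skeleton vertex $w$, let $N_w$ be its number of children in the skeleton and $W_w$ the number of vertices sent to it. Give the edges of the skeleton length $\ell/a_n$, and give $w$ the mass $W_w/n$. This defines $\mathrm{Sk}_n\in\dM$.

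Every vertex is less than $2\ell$ generations above its image. The most recent common ancestor of two vertices is also between $0$ and $2\ell$ generations above the most recent common ancestor of their images in the skeleton. So our map is a root- and measure-preserving surjection with distortion at most $4\eps$. The GHP distance between $\cT^{(n)}$ and $\mathrm{Sk}_n$ is therefore at most $C\eps$, for a universal $C$.

Under $\bN(\,\cdot\mid h>\eps)$ we define $\mathrm{Sk}$ in the same way, with the same bound. Its vertices at level $j\ge1$ are the subtrees above height $j\eps$ whose own height exceeds $\eps$. It is finite, by compactness.

\textbf{Step 2: convergence of the skeleton.} By the branching property, the skeleton with its marks $(N_w,W_w)$ is a marked Galton-Watson tree in which the law of the mark depends only on the level. Write $U,q$ for $U_{k,k+\ell},q_{k,k+\ell}$ with $k=k_n+j\ell$, and write $U',q'$ for the same quantities one level higher. Let $z\in[0,1]$ and $\beta=\lambda/n$.

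A descendant of $w$ at level $j+1$ either belongs to the skeleton, or gives its whole subtree to $W_w$. In $z^{N_w}e^{-\beta W_w}$ it thus contributes a factor of mean $zq'+1-U'(1,\beta)$. Hence, for $w$ at level $j$,
\[
\rE\big[z^{N_w}e^{-\beta W_w}\big]=\frac{U(1,\beta)-U\big(U'(1,\beta)-zq',\beta\big)}{q}.
\]
By Lemma~\ref{lem:flow}, and Lemma~\ref{lem:root} for the root in case (b), this converges to
\[
\frac{V_\eps(\infty,\lambda)-V_\eps\big(V_\eps(\infty,\lambda)-zv(\eps),\lambda\big)}{v(\eps)}.
\]
By (S2) and (S3), the same computation shows that $\mathrm{Sk}$ is a marked Galton-Watson tree whose marks have this transform. As $\mathrm{Sk}$ is a.s.\ finite, $\mathrm{Sk}_n$ converges in distribution to $\mathrm{Sk}$. The two lemmas also give $\kappa_n\rP_{k_n}(h(\cT)\ge ra_n)\to v(r)$ for all $r>0$.

\textbf{Step 3: conclusion.} Let $G$ be bounded and Lipschitz, and zero on $\{h\le r\}$. A skeleton is never higher than its tree. So Steps 1 and 2 give, for $\eps<r$,
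\[
\limsup_{n\to\infty}\big|\kappa_n\rE_{k_n}[G(\cT^{(n)})]-\bN[G]\big|\le C\eps\,\mathrm{Lip}(G)\,v(r).
\]
Let $\eps\to0$. Since $v$ is continuous, this proves the claim for $\{h>r\}$. Next,
\[
\kappa_n\rE_{k_n}\big[1-e^{-|\cT|/n};h(\cT)<\ell\big]=\kappa_n\big(U_{k_n,k_n+\ell}(1,1/n)-q_{k_n,k_n+\ell}\big)\longrightarrow V_\eps(\infty,1)-v(\eps)\le\eps .
\]
Thus the part of $\{m\ge r\}$ of small height is uniformly negligible. As $\bN(m=r)=0$, the claim for $\{m\ge r\}$ follows.
\end{proof}

\subsection{The conditions are necessary}

Assume that the conditioned tree converges, and put $\pi_n=\rP(|\cT|\ge n)/\bN(m\ge1)$. The convergence of the mass shows that $\pi$ is regularly varying with index $-1/\alpha$. By (S1), it follows that for every $x>0$,
\begin{equation}\label{eq:hyp}
\pi_n^{-1}\rP(\cT^{(n)}\in\cdot\,,\,|\cT|\ge xn)\longrightarrow\bN(\,\cdot\,,\,m\ge x)\quad\text{weakly.}
\end{equation}

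\textbf{Condition (B).} We prove the stronger statement
\begin{equation}\label{eq:Kolm}
b_nq_{\fl{sa_n},\fl{ta_n}}\longrightarrow v(t-s),\qquad0<s<t .
\end{equation}
Let $\eta>0$ be small, and put $k=\fl{sa_n}$, $l=\fl{ta_n}$ and $j=\fl{\eta a_n}$. Let $A_n^-$ and $A_n^+$ be the averages of $Z_i/b_n$ over $k-j\le i<k$ and over $k\le i<k+j$. In~\eqref{eq:hyp}, they converge jointly with the tree to the averages $A^-$ and $A^+$ of $L$ over $[s-\eta,s]$ and $[s,s+\eta]$.

Choose a continuous $w\ge0$ with compact support in $(0,\infty)$ such that $\bN[w(L_s)]>0$. The factor $w(A_n^-)$ vanishes when the mass is small, so \eqref{eq:hyp} applies to the expectations below. Since $A^\pm\to L_s$ as $\eta\to0$, dominated convergence and (S3) give
\begin{equation}\label{eq:limN}
\lim_{\eta\to0}\bN[w(A^-);h<t]=\bN\big[w(L_s)e^{-v(t-s)L_s}\big].
\end{equation}

Given the tree up to generation $i\le l$, the event $\{Z_l=0\}$ has probability $(1-q_{i,l})^{Z_i}$. Averaging over $k\le i<k+j$ and using Jensen's inequality,
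\[
\rE[w(A_n^-);Z_l=0]\ge\rE\big[w(A_n^-)(1-q_{k+j,l})^{b_nA_n^+}\big].
\]
Fix $s'\in(s,t)$, and suppose that $Q=\liminf_nb_nq_{\fl{s'a_n},l}$ is finite. For $\eta<s'-s$ we obtain $\bN[w(A^-);h<t]\ge\bN[w(A^-)e^{-QA^+}]$. Letting $\eta\to0$ and comparing with~\eqref{eq:limN} yields $Q\ge v(t-s)$. Letting $s\uparrow s'$ gives the lower bound in~\eqref{eq:Kolm} for the arbitrary pair $(s',t)$.

For the upper bound, fix $\eps\in(0,1)$ and $0\le Q<\limsup_nb_nq_{k,l}$. Stop the tree at the first generation $i\ge k$ such that $Z_i\ge(1-\eps)b_nA_n^-$. On $\{A_n^+>(1-\eps)A_n^-\}$, this happens before generation $k+j$. Hence
\[
\rE\big[w(A_n^-);A_n^+>(1-\eps)A_n^-,\,Z_l=0\big]\le\rE\big[w(A_n^-)e^{-(1-\eps)A_n^-b_nq_{k,l}}\big].
\]
By the portmanteau theorem along a subsequence,
\[
\bN\big[w(A^-);A^+>(1-\eps)A^-,\,h<t\big]\le\bN\big[w(A^-)e^{-(1-\eps)QA^-}\big].
\]
As $\eta\to0$, the left side has the limit~\eqref{eq:limN}. Therefore $(1-\eps)Q\le v(t-s)$, which proves~\eqref{eq:Kolm}.

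\medskip
\textbf{Condition (A).} Let $0<s<t<r$ and $u_k=q_{k,\fl{ra_n}}$. Since $u_{k+1}-u_k=u_{k+1}\chi_k(u_{k+1})$, \eqref{eq:Kolm} and monotonicity give
\[
\sum_{sa_n\le k<ta_n}b_nu_{k+1}\,\chi_k(u_{k+1})\longrightarrow v(r-t)-v(r-s).
\]
Let $\tau=1/(\alpha-1)$, so that $v(\tau)=1$ and $v'(\tau)=-1$, and suppose that $\delta=t-s<\tau/4$. For $r=s+\tau-\delta$, we have $b_nu_{k+1}\ge1$ in the sum when $n$ is large. For $r=t+\tau+\delta$, we have $b_nu_{k+1}\le1$. In both cases the limit is $\delta+O(\delta^2)$. So the liminf and limsup of the sum in (A) are $\delta+O(\delta^2)$, uniformly in $s$. Cutting a general interval into short ones proves (A).

\medskip
\textbf{Condition (C).} Let $l=\fl{ta_n}$ and $k=\fl{ta_n/2}$. Given $Z_l>0$, consider the leftmost vertex of generation $k$ with a descendant in generation $l$. Its subtree has law $\rP_k(\,\cdot\mid Z_l>0)$. By Proposition~\ref{prop:conv}(a), which now applies,
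\[
\limsup_{n\to\infty}\rP(|\cT|<xn\mid Z_l>0)\le\bN(m\le x\mid h>t/2),
\]
and the right side tends to $0$ as $x\to0$. Together with~\eqref{eq:hyp}, this gives $q_{0,\fl{ta_n}}\sim\pi_nv(t)$ for all $t>0$. Condition (C) follows. \qed

\section{Proof of Theorem~\ref{th:exact}}\label{sec:exact}

\subsection{A local limit theorem along the spine}

For $k\le l$, we build a tree $R_{k,l}$ around a \emph{spine} $w_k,\dots,w_l$. For $k\le j<l$, the vertex $w_j$ has $i$ children with probability $i\mu_j(\{i\})$. One of them, chosen uniformly, is $w_{j+1}$, and the others are the roots of independent trees of law $\rP_{j+1}$. The vertex $w_l$ is a marked leaf. Let $S_{k,l}$ be the number of vertices of $R_{k,l}$ other than $w_l$.

For a vertex $w$ of $\cT$, let $\cT_w$ be its subtree, and let $R_w$ be $\cT$ with the strict descendants of $w$ removed and $w$ marked. The many-to-one formula (see \cite{LPP} and \cite[Chapter~1]{KV}) states that, for $\Phi\ge0$,
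\begin{equation}\label{eq:m21}
\rE_k\Big[\sum_{w\text{ in generation }l}\Phi(R_w,\cT_w)\Big]=\rE[\Phi(R_{k,l},\cT')],
\end{equation}
where $\cT'$ has law $\rP_l$ and is independent of $R_{k,l}$. The variable $S_{k,l}$ is a sum of independent terms, one for each $j\in[k,l)$, and its characteristic function is the function $\phi_{k,l}$ of~\eqref{eq:phi}. Under (D), \eqref{eq:m21} shows that $S_{k,l}$ lies in the coset $\cL_k-\cL_l$.

Let $\Sigma$ be the stable subordinator with $\mathbb E[e^{-\lambda\Sigma_t}]=\exp(-\alpha t\lambda^{1-1/\alpha})$. The density $p_t$ of $\Sigma_t$ is bounded and continuous on $\mathbb R$.

\begin{lemma}\label{lem:LLT}
Assume (A$_0$) and (B). If $k_n/a_n\to s$ and $l_n/a_n\to t$ with $0\le s<t$, then $S_{k_n,l_n}/n$ converges in distribution to $\Sigma_{t-s}$. If (D) also holds, then
\[
\sup_{j\in\cL_{k_n}-\cL_{l_n}}\big|n\rP(S_{k_n,l_n}=j)-d\,p_{t-s}(j/n)\big|\longrightarrow0 .
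\]
\end{lemma}

\begin{proof}
Let $\lambda>0$ and $u_n=1-\rE_{l_n}[e^{-\lambda|\cT|/n}]$. For $r>t$, this number lies between $U_{l_n,\fl{ra_n}}(0,\lambda/n)$ and $U_{l_n,\fl{ra_n}}(1,\lambda/n)$. Applying Lemma~\ref{lem:flow} and letting $r\to\infty$ gives $b_nu_n\to\lambda^{1/\alpha}$. By~\eqref{eq:m21},
\[
\rE\big[e^{-\lambda S_{k_n,l_n}/n}\big]=\rE_{k_n}\big[Z_{l_n}e^{-\lambda M_{k_n,l_n}/n}(1-u_n)^{Z_{l_n}-1}\big]=\partial_uU_{k_n,l_n}(u_n,\lambda/n).
\]
The concave functions $x\mapsto b_nU_{k_n,l_n}(x/b_n,\lambda/n)$ converge to the $C^1$ function $V_{t-s}(\cdot,\lambda)$. Their derivatives therefore converge locally uniformly on $(0,\infty)$. At the fixed point $x=\lambda^{1/\alpha}$, we have $\partial_xV_{t-s}=\exp(-\alpha(t-s)\lambda^{1-1/\alpha})$. This proves the first claim.

For $j$ in the coset, Fourier inversion gives
\[
n\rP(S_{k_n,l_n}=j)=\frac d{2\pi}\int_{|y|\le n\pi/d}e^{-ijy/n}\phi_{k_n,l_n}(y/n)\dd y .
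\]
On $|y|\le K$, $\phi_{k_n,l_n}(y/n)$ converges uniformly to the characteristic function of $\Sigma_{t-s}$, which is integrable. Since $|\phi_{k,l}|$ decreases when $[k,l)$ grows, (D) makes the rest of the integral small for large $K$.
\end{proof}

\subsection{Local bounds for tall and short trees}

We now assume (A$_0$), (B) and (D).

\begin{lemma}\label{lem:tall}
For each $r>0$ there is $C_r$ such that, for all large $n$ and all $k\le ra_n$,
\[
\sup_j\rP_k\big(|\cT|=j,\ Z_{\fl{2ra_n}}>0\big)\le\frac{C_r}{nb_n}.
\]
\end{lemma}

\begin{proof}
Let $k'=\lceil ra_n\rceil$, $k''=\fl{3ra_n/2}$ and $l=\fl{2ra_n}$. On $\{Z_l>0\}$, some vertex of generation $k''$ has a descendant in generation $l$. By~\eqref{eq:m21}, the probability is at most
\[
q_{k'',l}\sup_i\rP(S_{k,k''}=i)\le q_{k'',l}\sup_i\rP(S_{k',k''}=i).
\]
We conclude by (B) and Lemma~\ref{lem:LLT}.
\end{proof}

\begin{lemma}\label{lem:short}
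There is $C$ such that, for all $\eps\in(0,1)$,
\[
\limsup_{n\to\infty}\ nb_n\,\rP(|\cT|=n,\ h(\cT)<\eps a_n)\le C\eps .
\]
\end{lemma}

\begin{proof}
We start with an observation. Suppose that some generation $i<l$ contains at least $y$ vertices, not counting a spine vertex. Stop at the first such generation. As $q_{i,l}\ge q_{0,l}$, the conditional probability that none of these vertices has a descendant in generation $l$ is at most $\exp(-yq_{0,l})$.

Let $H\le a_n$ be a large integer and write $\nu=\nu(H)\le n$. Lemmas~\ref{lem:flow}, \ref{lem:LLT} and~\ref{lem:tall}, applied at scale $\nu$, give
\begin{equation}\label{eq:three}
q_{0,4H}\ge\frac{cH}\nu,\qquad\sup_j\rP(S_{0,H}=j)\le\frac C\nu,\qquad\sup_j\rP_H(|\cT|=j,Z_{2H}>0)\le\frac{CH}{\nu^2},
\end{equation}
with constants independent of $H$. By~\eqref{eq:m21} in generation $H$, the probability of the event $\{|\cT|=n,\ 2H\le h(\cT)<4H\}$ is at most the probability of the following one: $S_{0,H}+|\cT'|=n$, the tree $\cT'$ reaches generation $2H$, and neither $R_{0,H}$ nor $\cT'$ reaches generation $4H$. We split it in two cases.

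If $S_{0,H}\ge n/2$, some generation of $R_{0,H}$ has at least $n/(8H)-1$ vertices off the spine. By the observation, the requirements on $R_{0,H}$ have probability at most $Ce^{-cn/\nu}$. Given $R_{0,H}$, the requirements on $\cT'$ have probability at most $CH/\nu^2$, by~\eqref{eq:three}.

If $|\cT'|\ge n/2$, some generation of $\cT'$ has at least $n/(8H)$ vertices. The generation sizes form a martingale of mean one, so this has probability at most $8H/n\le8H/\nu$. By the observation, the requirements on $\cT'$ have probability at most $(8H/\nu)e^{-cn/\nu}$. Given $\cT'$, the event $\{S_{0,H}=n-|\cT'|\}$ has probability at most $C/\nu$.

Altogether, there is $H_0$ such that, for $H_0\le H\le a_n$,
\[
\rP(|\cT|=n,\ 2H\le h(\cT)<4H)\le\frac{CH}{\nu^2}e^{-cn/\nu}\le\frac{C'H}{n^2}=\frac{C'}{nb_n}\cdot\frac H{a_n}.
\]
We sum this over $H=2^iH_0\le\eps a_n$. Finally, the observation shows that $\rP(|\cT|=n,\,h(\cT)<2H_0)$ is exponentially small in $n$.
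\end{proof}

\subsection{Removing the bottom of the tree}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
It suffices to prove that, for every Lipschitz $G:\dM\to[0,1]$, as $n\to\infty$ in $\cL_0$,
\begin{equation}\label{eq:goal}
nb_n\,\rE\big[G(\cT^{(n)});|\cT|=n\big]\longrightarrow d\,c_\alpha\,\mathbb E[G(\cS_\alpha)].
\end{equation}
By Lemma~\ref{lem:short}, and since $h(\cS_\alpha)>0$ a.s., we may multiply $G$ by a cutoff and assume that it vanishes on $\{h\le2r\}$ for some $r\in(0,1)$. Only spaces of unit mass appear in~\eqref{eq:goal}, so we may also assume that $G$ vanishes on $\{m\le1/2\}$.

Fix $\delta\in(0,r)$, and put $k=\fl{\delta a_n}$ and $l=\fl{2ra_n}$. Call a vertex of generation $k$ \emph{tall} if it has a descendant in generation $l$. For a tree $R$ with a marked leaf and $S$ other vertices, set
\[
\Delta(R)=1\wedge\big(2h(R)/a_n+S/n\big).
\]

\textbf{Step 1: comparison with the subtrees of generation $k$.} We claim that
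\begin{equation}\label{eq:compare}
\Big|G(\cT^{(n)})-\sum_{w\text{ in generation }k}G(\cT_w^{(n)})\Big|\le C\sum_{w\text{ tall}}\Delta(R_w),
\end{equation}
where $C$ depends only on $G$ and $r$. Only tall vertices contribute to the sum on the left, and both sides vanish if there are none. If there is exactly one, say $w$, the inclusion $\cT_w\subset\cT$ and the Lipschitz property give the bound. If there are $N\ge2$, the left side is at most $N$, while $\Delta(R_w)\ge r$ for each of them.

Multiply~\eqref{eq:compare} by the indicator of $\{|\cT|=n\}$ and apply~\eqref{eq:m21}. On the right side, condition on $R_{0,k}$ and use Lemma~\ref{lem:tall}. We obtain
\begin{equation}\label{eq:error}
nb_n\Big|\rE\big[G(\cT^{(n)});|\cT|=n\big]-\rE\big[G(\cT'^{(n)});S_{0,k}+|\cT'|=n\big]\Big|\le C\,C_r\,\rE[\Delta(R_{0,k})].
\end{equation}

\textbf{Step 2: the error term.} By Lemma~\ref{lem:LLT}, $S_{0,k}/n$ converges in distribution to $\Sigma_\delta$. For $\eps\ge2\delta$ and $l'=\fl{\eps a_n}$, a union bound along the spine and~\eqref{eq:fprime} give
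\[
\rP(h(R_{0,k})\ge l')\le\sum_{j<k}\big(1-f_j'(1-q_{j+1,l'})\big)\le2\sum_{j<k}\chi_j(q_{k,l'}).
\]
By Lemma~\ref{lem:flow} and~\eqref{eq:Ax}, the limsup of the right side is at most $2\delta\,v(\eps/2)^{\alpha-1}$. Hence
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\rE[\Delta(R_{0,k})]=0 .
\]

\textbf{Step 3: the main term.} Now condition on $\cT'$. We have $n-|\cT'|\in\cL_0-\cL_k$, and $b_n\rE_k[G(\cT^{(n)})]$ is bounded. So Lemma~\ref{lem:LLT} and Proposition~\ref{prop:conv}(a) yield
\begin{align*}
nb_n\,\rE\big[G(\cT'^{(n)});S_{0,k}+|\cT'|=n\big]&=d\,b_n\,\rE_k\big[G(\cT^{(n)})\,p_\delta(1-|\cT|/n)\big]+o(1)\\
&\longrightarrow d\,\bN\big[G\,p_\delta(1-m)\big].
\end{align*}
Put $\Psi(x)=c_\alpha x^{-1-1/\alpha}\mathbb E[G(x\odot\cS_\alpha)]$ for $x>0$, and $\Psi(x)=0$ otherwise. This function is bounded and continuous, because $G$ vanishes on $\{m\le1/2\}$. By (S1), the limit above equals $d\,\mathbb E[\Psi(1-\Sigma_\delta)]$, which tends to $d\,\Psi(1)$ as $\delta\to0$. With \eqref{eq:error} and Step~2, this proves~\eqref{eq:goal}.
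\end{proof}

\section{Proofs of Theorems~\ref{th:main} and~\ref{th:stable} and of Corollary~\ref{cor:iid}}\label{sec:ergodic}

In this section $\bmu$ is a random environment. A law of mean one other than $\delta_1$ charges $0$, so $\bE[\mu_0(\{0\})]>0$. By~\eqref{eq:qbound} and the ergodic theorem, $\cT$ is a.s.\ finite. Its size is unbounded, since $q_{0,l}>0$ for all $l$.

\subsection{In a random environment, (A) implies the other conditions}

\begin{lemma}\label{lem:span}
Let $d_k$ be the gcd of the differences between possible values of $|\cT|$ under $\rP_k$. There is a constant $d$ such that a.s.\ $d_k=d$ for all $k$. For i.i.d.\ environments, it is given by~\eqref{eq:diid}.
\end{lemma}

\begin{proof}
Under $\rP_k$ the root may have a child, and changing the subtree of that child changes $|\cT|$ by the same amount. Hence $d_k$ divides $d_{k+1}$. A stationary non-decreasing sequence is a.s.\ constant, and this constant is deterministic by ergodicity.

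In the i.i.d.\ case, take $j$ in the set in~\eqref{eq:diid}. With positive $\bP$-probability, $\mu_0$ charges $0$ and $j$, and $\mu_1$ charges $0$. The sizes $1$ and $1+j$ are then both possible, so $d$ divides $j$. Conversely, $Z_k=1$ up to the first $k$ with $\mu_k\neq\delta_1$, and all later generation sizes are multiples of the gcd in~\eqref{eq:diid}.
\end{proof}

\begin{proposition}\label{prop:ergodic}
If (A) holds $\bP$-a.s., then so do (A$_0$), (B) and (D), with $d$ as in Lemma~\ref{lem:span}.
\end{proposition}

\begin{proof}
\textbf{Condition (A$_0$).} Extend $\bmu$ to a stationary sequence indexed by $\mathbb Z$, and fix $\eps>0$. Let $E_N$ be the event that $\sum_{\eps a_n\le k<4\eps a_n}\chi_k(1/b_n)>4\eps$ for some $n\ge N$. By (A), $\bP(E_N)\to0$.

Suppose that $\sum_{0\le k<\eps a_n}\chi_k(1/b_n)>4\eps$ for some $n\ge N$. Then $(\mu_{k-j})_{k\ge0}\in E_N$ for every integer $j\in[\eps a_n,3\eps a_n]$. For large $N$, this is more than half of the integers in $[0,3\eps a_n]$. By the maximal ergodic inequality, this has probability at most $2\bP(E_N)$. So a.s.\ $\limsup_n\sum_{0\le k<\eps a_n}\chi_k(1/b_n)\le4\eps$, which together with (A) gives (A$_0$).

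\medskip
For the two other conditions we use a packing argument. Given an event $E$ with $\bP(E)>1/2$, call $k$ \emph{good} if $(\mu_{k+j})_{j\ge0}\in E$. By the ergodic theorem, a.s., for all $0<s<t$ and all large $n$, more than half of the integers in $[sa_n,ta_n)$ are good. Suppose that an interval $I$ contains at least $L_1+\dots+L_p$ good integers. Then it contains disjoint intervals of lengths $L_1,\dots,L_p$, in this order from bottom to top, each starting at a good integer. Indeed, start each of them at the first good integer not yet covered.

\medskip
\textbf{Condition (B).} Let $E$ be the event that $\sum_{j<\lceil2a_x\rceil}\chi_j(1/b_x)\ge1$ for all $x\ge x_0$. By (A$_0$), we can fix $x_0$ large so that $\bP(E)>1/2$.

Fix $0<s<t$. Define $y_i$ by $b_{y_i}=e^{-i}b_n$ for $0\le i\le i_n$, where $i_n$ is the last index with $e^{-i}b_n\ge b_{x_0}$. Potter's bounds give $a_{y_i}\le Ce^{-i(\alpha-1)/2}a_n$. So there is $i_0$, independent of $n$, such that
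\[
\sum_{i_0\le i\le i_n}\lceil2a_{y_i}\rceil\le(t-s)a_n/5 .
\]
For large $n$, the lower half of $[sa_n,ta_n)$ therefore contains disjoint intervals $I_{i_0},\dots,I_{i_n}$, listed from bottom to top, with $\sum_{j\in I_i}\chi_j(1/b_{y_i})\ge1$.

We follow $u_k=q_{k,\fl{ta_n}}$ as $k$ decreases, using $u_k=u_{k+1}(1-\chi_k(u_{k+1}))$. For any $u$, after crossing an interval $I$, either $u_k\le u$, or $u_k$ has been multiplied by at most $\exp(-\sum_{j\in I}\chi_j(u))$. Over the upper half of $[sa_n,ta_n)$, the sum of the $\chi_j(1/b_{x_0})\ge\mu_j(\{0\})/b_{x_0}$ tends to infinity. So we enter the lower half with $u_k\le1/b_{x_0}\le e/b_{y_{i_n}}$. Crossing $I_i$ turns the bound $e/b_{y_i}$ into $1/b_{y_i}=e/b_{y_{i-1}}$. Hence $u_{\fl{sa_n}}\le e^{i_0}/b_n$, which is (B).

\medskip
\textbf{Condition (D).} Fix $\rho$ with $|\mathbb E[e^{i\Sigma_1}]|<\rho<1$. By the first part of Lemma~\ref{lem:LLT} with $n=1/\theta$, a.s.\ $\phi_{0,\lceil a_{1/\theta}\rceil}(\theta)\to\mathbb E[e^{i\Sigma_1}]$ as $\theta\downarrow0$. So, for some $\theta_0\in(0,\pi/d)$, the event
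\[
E=\big\{|\phi_{0,\lceil a_{1/\theta}\rceil}(\theta)|\le\rho\text{ for all }0<\theta\le\theta_0\big\}
\]
has probability greater than $1/2$. Fix $0<s<t$ and write $\phi=\phi_{\fl{sa_n},\fl{ta_n}}$. We pack intervals of length $\lceil a_{1/\theta}\rceil$ and use the product form of $\phi$, then Potter's bounds. For large $n$ and all $1/n\le\theta\le\theta_0$, this gives
\[
|\phi(\theta)|\le\rho^{\,c\,a_n/a_{1/\theta}-1}\le C\exp\big(-c(n\theta)^{(1-1/\alpha)/2}\big).
\]
Next, by the definition of $d$ and compactness, the variables $\eps_k=1-\max_{\theta_0\le\theta\le\pi/d}|g_k(\theta)|$ are a.s.\ positive. For $\theta$ in this range, \eqref{eq:fprime} gives
\[
|f_k'(g_{k+1}(\theta))|\le f_k'(1-\eps_{k+1})\le1-\eps_{k+1}\mu_k(\{0\}).
\]
The sequence $\eps_{k+1}\mu_k(\{0\})$ is stationary and ergodic, with positive mean. Hence $|\phi(\theta)|\le e^{-ca_n}$ on $[\theta_0,\pi/d]$ for large $n$. The two bounds together give (D).
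\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{th:stable}]
Statement (i) implies (iii), by Proposition~\ref{prop:ergodic} and Theorem~\ref{th:exact}.

Assume (iii). Given $|\cT|\ge n$, the ratio $|\cT|/n$ converges to the law on $[1,\infty)$ with density proportional to $x^{-1-1/\alpha}$. Given $|\cT|=j$ with $j/n\to x$, the tree $\cT^{(n)}$ converges to $x\odot\cS_\alpha$. By (S1), this gives (ii).

Finally, (ii) implies (A) by Theorem~\ref{th:NS}, and hence (i) by Proposition~\ref{prop:ergodic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\sigma\in(0,\infty)$, and take $\alpha=2$, $a_n=\sqrt{2n}/\sigma$ and $b_n=\sigma\sqrt{n/2}$. For fixed $u$ and large $n$,
\[
\chi_k(u)/u\le b_n\chi_k(1/b_n)\le\sigma_k^2/2 .
\]
Apply the ergodic theorem to both bounds and let $u\downarrow0$. Since $a_n/b_n=2/\sigma^2$, we find that a.s.
\[
\sum_{k<ta_n}\chi_k(1/b_n)\longrightarrow t\,\bE[\sigma_0^2]/\sigma^2\in(0,\infty].
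\]
So (i) holds if and only if $\bE[\sigma_0^2]=\sigma^2$. Now $c_2/(nb_n)=n^{-3/2}/(\sigma\sqrt{2\pi})$ and $\sigma/\sqrt n=\sqrt2/a_n$. Thus (iii) is exactly the conclusion of Theorem~\ref{th:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iid}]
The sum $X(n,t)=\sum_{k<ta_n}\chi_k(1/b_n)$ has mean tending to $t$ and variance at most $(ta_n+1)\bE[\chi_0(1/b_n)^2]$. For $1/b_n\le u\le2/b_n$, monotonicity and concavity give
\[
a_n\bE[\chi_0(1/b_n)^2]\le2\,\bE[\chi_0(u)^2]/\bar\chi(u).
\]
Along $n=\rho^j$, with $\rho>1$, these intervals of values of $u$ have bounded overlap. So the variances are summable by~\eqref{eq:moment}. By Chebyshev's inequality and the Borel-Cantelli lemma, a.s.\ $X(\rho^j,t)\to t$ for all rational $t>0$ and $\rho>1$. Since $a$ and $b$ increase and $a_nb_n=n$, for $\rho^j\le n\le\rho^{j+1}$ we have
\[
X(\rho^{j+1},t/\rho)\le X(n,t)\le X(\rho^j,\rho t).
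\]
Letting $\rho\downarrow1$ gives (i).
\end{proof}

\begin{remark}\label{rem:examples}
In the example following Corollary~\ref{cor:iid}, $\chi_0(u)=u^{\alpha_0-1}/\alpha_0\le u^{\alpha-1}$, so \eqref{eq:moment} holds. Moreover, $\bar\chi(u)=u^{\alpha-1}\bE[u^{\alpha_0-\alpha}/\alpha_0]$. The last factor is slowly varying, because for each $\eps>0$ the event $\{\alpha_0>\alpha+\eps\}$ makes a negligible contribution to it as $u\to0$.

To see that \eqref{eq:moment} cannot be dropped, let $\alpha<2$ and $\mu_k=(1-1/Y_k)\delta_0+\delta_{Y_k}/Y_k$, where the $Y_k$ are i.i.d.\ positive integers with $\bP(Y_0>x)\sim x^{1-\alpha}$. The tail of the averaged law is equivalent to $cx^{-\alpha}$, so $\bar\chi(u)\sim c'u^{\alpha-1}$ and $a_n$ is of order $b_n^{\alpha-1}$. With probability bounded away from $0$, some $k<a_n$ has $Y_k\ge2b_n$, and then $\chi_k(1/b_n)\ge1/2$. But (i) forces $\max_{k<a_n}\chi_k(1/b_n)\to0$. Hence (i), (ii) and (iii) all fail.
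\end{remark}

\end{document}
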